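# The Luther–Peschel Formula Uniformly in the Number of Spins

Claude

*Autonomous unpublished manuscript*

This note determines exactly when the even scaling functions of the planar Ising model are approximated by the Luther–Peschel formula [7], with no restriction on the number of spins or on their positions. On the two sides of the critical temperature the relative error is $\pm\Phi+O(\Phi^2)$, where $\Phi$ is an explicit positive integral and the implied constant is absolute. The formula is asymptotically correct along a sequence of configurations if and only if $\Phi\to0$. Small diameter is neither necessary nor sufficient. For $n$ points in a disk of radius $R$, measured in correlation lengths, it suffices that $R\sqrt n\to0$, and for a square grid this is also necessary.

Palmer [9], [10] showed that when a *fixed* configuration is shrunk, the logarithmic derivative of the scaling function from below $T_c$ tends to that of the Luther–Peschel formula. For two points the correction terms go back to [18] and the constant factor to [17]. The critical scaling limit, still open in [9], was later constructed by Dubédat [5] and by Chelkak, Hongler and Izyurov [2]. The massive and critical normalizations were matched by Park [14] and by Chelkak, Izyurov and Mahfouf [3]. Recently Park, Virtanen and Webb [15] obtained convergent expansions in the mass in bounded domains, with estimates that depend on the number of points and on their separation. In all of this work $n$ is fixed. We know of no earlier error estimate that is uniform in $n$, and the inequalities of Theorem 2 below also appear to be new.

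We first recall the definitions. Throughout, $n=2N$ is even and $a=(a_1,\dots,a_n)$ consists of distinct points of $\mathbf C$. Consider the nearest neighbor ferromagnet on $\mathbf Z^2$, in the plus state when $T<T_c$. Let $T(\delta)<T_c$ be the temperature with correlation length $\delta^{-1}$, normalized as in [9], and let $M_\delta$ be the spontaneous magnetization at $T(\delta)$. Then
$$\lim_{\delta\to0}M_\delta^{-n}\langle\sigma_{a_1/\delta}\cdots\sigma_{a_n/\delta}\rangle_T$$
defines $\tau_-(a)$ if $T=T(\delta)$, $\tau_+(a)$ if $T$ is the dual of $T(\delta)$, and $\tau_c(a)$ if $T=T_c$. The first two limits are constructed in [12].

For $s\in\{\pm1\}^n$ with $\sum s_j=0$ put
$$\omega_a(s)=\prod_{\mu<\nu}|a_\mu-a_\nu|^{s_\mu s_\nu/2},\qquad Z(a)=\sum_s\omega_a(s).$$
By [5], [2], the third limit is the Luther–Peschel formula,
$$\tau_c(a)^2=C_0^{\,N}Z(a).\tag{1.1}$$
The value of the constant $C_0$ will not be needed. We measure the errors by
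$$\Lambda_-=\log\frac{\tau_-}{\tau_c},\qquad\Lambda_+=\log\frac{\tau_c}{\tau_+},\qquad\Lambda=\Lambda_-+\Lambda_+.$$
By Griffiths' inequality, correlations decrease with the temperature. Hence $\Lambda_\pm\ge0$, and $\Lambda_\pm(ma)$ is nondecreasing in $m>0$. Park [14] uses this comparison for two points.

Write $\mathbb P$ and $\mathbb E$ for probability and expectation under the law $\omega_a/Z(a)$. Let $K_0,K_1$ be the modified Bessel functions, put $k(x)=x^2(K_0(x)^2+K_1(x)^2)$, and define
$$\Phi(a)=\frac1{8\pi}\sum_\nu\int_{\mathbf C}\Big|\sum_\mu\frac{\mathbb E[s_\mu s_\nu]}{z-a_\mu}\Big|\;k(|z-a_\nu|)\,d^2z.\tag{1.2}$$
The function $k$ is positive, tends to $1$ at $0$, and decays exponentially. The law of $s$ is invariant under dilations, and the inner sum is $O(|z|^{-2})$. So for fixed $a$, the function $\Phi(ma)$ is continuous in $m$ and tends to $0$ with $m$.

From now on $C$ and the constants implied by $\lesssim$ are absolute. In particular they do not depend on $n$ or $a$.

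**Theorem 1.** *If $\Phi\le\frac14$, then*
$$|\Lambda_\pm-\Phi|\le C\Phi^2.$$
*For every configuration, $\min(\Phi,1)\lesssim\Lambda_\pm$. Hence, along any sequence of configurations of any even sizes, the statements $\tau_-/\tau_c\to1$, $\tau_+/\tau_c\to1$ and $\Phi\to0$ are equivalent.*

The symmetry between the two phases comes from a pair of inequalities valid at all distances.

**Theorem 2.** *For every even $n$ and every $a$,*
$$\tau_+\tau_-\le\tau_c^2\le\tfrac12(\tau_+^2+\tau_-^2).$$

The error can also be bounded geometrically. For a partition of $a$ into pairs, let $\ell_1,\dots,\ell_N$ be the distances within the pairs. Let $W$ and $L$ be the minima over all such partitions of $\sum\ell_i$ and of $\sum\ell_i\log(2+1/\ell_i)$, respectively.

**Theorem 3.** *If $a$ lies in a disk of radius $R$, then*
$$\min(W,1)\lesssim\min(\Lambda_\pm,1)\lesssim\min\big\{L,\ R\sqrt n+R\log(2+1/R)\big\}.$$

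The proofs start from the Sato–Miwa–Jimbo characterization, which we state in scalar form. Put $\Pi(z)=\prod(z-a_j)$ and $z_j=z-a_j$. A *spinor* is a complex function on the double cover of $\mathbf C\setminus a$ defined by $\sqrt\Pi$ that changes sign when the sheets are exchanged. Fix a determination of each $z_j^{1/2}$ on the cover.

Call a spinor $u$ *admissible* if it is smooth, decays exponentially together with its gradient, and each $z_j^{1/2}u$ is Lipschitz near $a_j$. The value of $z_j^{1/2}u$ at $a_j$ is denoted $\alpha_j(u)$. Square integrable spinor solutions of the Dirac equation $2\bar\partial F+\bar F=0$ are admissible, with expansions
$$F=\alpha_jz_j^{-1/2}-\bar\alpha_j\bar z_j^{1/2}+\beta_jz_j^{1/2}+O(|z_j|^{3/2}).$$
For holomorphic spinors, too, $\beta_j$ will denote the coefficient of $z_j^{1/2}$.

We use the following results of [16]; see also [13], [11]. For each $\nu$ there is a unique square integrable solution $F_\nu$ with $\operatorname{Re}\alpha(F_\nu)=e_\nu$, the $\nu$th coordinate vector. One has $\alpha(F_\nu)=(1+iX)e_\nu$ with $X$ real and skew symmetric, and
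$$d\log\tau_-^2=\operatorname{Re}\sum_\nu\beta_\nu(F_\nu)\,da_\nu,\qquad\tau_+=|\operatorname{Pf}X|\,\tau_-.\tag{1.3}$$
In the notation of [9], $X$ is the matrix $T$ and $F_\nu$ is $i\sqrt{2\pi}$ times the first component of $\mathcal W_\nu$. (A literal transcription of formula (1.9) there gives the opposite overall sign. The sign above is that of [2], [14], and is the one compatible with a decreasing two point function.)

Our plan has two parts. We first express $\Lambda$ through a minimum principle, and show that explicit massless spinors are minimizers up to an error $O(\Phi^2)$. We then prove Theorem 2, which divides $\Lambda$ almost equally between $\Lambda_-$ and $\Lambda_+$. Uniformity in $n$ comes from squaring spinors, a device familiar from [2]: the square is single valued, so it can be estimated without reference to the cover.

For admissible $u,v$, Stokes' theorem gives
$$\int\bar\partial(uv)\,d^2z=-\pi\sum_j\alpha_j(u)\alpha_j(v).\tag{1.4}$$
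Define
$$Q(u,v)=\frac1{2\pi}\operatorname{Re}\int\big(4\,\overline{\bar\partial u}\,\bar\partial v+\bar uv\big)\,d^2z,\qquad Q(u)=Q(u,u).$$

**Lemma 1.** *Among admissible $u$ with $\operatorname{Re}\alpha(u)=e_\nu$, the form $Q$ has a minimizer $u_\nu$, and $Q(u_\nu,v)=0$ whenever $\operatorname{Re}\alpha(v)=0$. If $\kappa_\nu=Q(u_\nu)$ and $\kappa=\sum\kappa_\nu$, then*
$$\tanh\Lambda\le\kappa/2\le\Lambda.\tag{1.5}$$

*Proof.* Let $u=\sum\xi_\mu F_\mu$ with $\xi\in\mathbf C^n$. The Dirac equation and (1.4) give
$$Q(u,v)=\operatorname{Re}\big[\alpha(v)^T(1+iX)\bar\xi\,\big].$$
Take $x=(1-X^2)^{-1}e_\nu$ and $\xi=(1+iX)x$. Then $\operatorname{Re}\alpha(u)=e_\nu$, and $(1+iX)\bar\xi=(1+X^2)x$ is real. This proves the orthogonality, hence the minimality, and shows that
$$\kappa=\operatorname{tr}\,(1+X^2)(1-X^2)^{-1}.$$
For real $\xi$ we have $0\le Q(u)=|\xi|^2-|X\xi|^2$. So the singular values of $X$ are $e^{-\lambda_1},\dots,e^{-\lambda_N}$, each taken twice, with $\lambda_j\ge0$. Thus $\kappa=2\sum\tanh\lambda_j$, while $\Lambda=\sum\lambda_j$ by (1.3). Now use $\tanh\lambda\le\lambda$ and the subadditivity of $\tanh$. ∎

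**Lemma 2.** *If $v$ is admissible and $\operatorname{Re}\alpha(v)=0$, then $|\alpha(v)|^2\le Q(v)$. Moreover $\int_D|v|^2\le4\pi r\,Q(v)$ for every disk $D$ of radius $r$.*

*Proof.* By (1.4), $\pi|\alpha(v)|^2=\int2v\bar\partial v$, and $\int|2v\bar\partial v|\le\pi Q(v)$. As a distribution on $\mathbf C$,
$$\bar\partial(v^2)=2v\bar\partial v+\pi\sum\alpha_j(v)^2\delta_{a_j}.$$
This is a measure of total variation at most $2\pi Q(v)$, and $v^2$ is its convolution with $1/\pi z$. Finally, $\int_D|z-w|^{-1}d^2z\le2\pi r$ for every $w$. ∎

We turn to the massless problem. Let $V$ be the space of spinors $q/\sqrt\Pi$, with $q$ a polynomial of degree less than $N$. For $f,\tilde f\in V$,
$$f(z)\tilde f(z)=\sum_j\frac{\alpha_j(f)\alpha_j(\tilde f)}{z-a_j}=O(z^{-2}),\tag{1.6}$$
so $\sum\alpha_j(f)\alpha_j(\tilde f)=0$. Identify $V$ with its image under $\alpha$, an $N$ dimensional subspace of $\mathbf C^n$. Then $V^\perp=\bar V$. The orthogonal projection on $V$ is therefore
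$$P=\tfrac12(1+iY),$$
with $Y$ real, skew symmetric and orthogonal. Define $f_\nu\in V$ by $\alpha(f_\nu)=2Pe_\nu=(1+iY)e_\nu$. These are the massless counterparts of the $F_\nu$, and they play the role of the functions $v_\nu$ in [9].

For $I\subset\{1,\dots,n\}$ let $\Delta(a_I)$ be the Vandermonde determinant of the points $a_j$, $j\in I$, and put
$$H(I)=|\Delta(a_I)|^2\prod_{j\in I}|\Pi'(a_j)|^{-1}.$$
If $|I|=N$ and $s=1$ exactly on $I$, then $H(I)=\omega_a(s)\prod_{\mu<\nu}|a_\mu-a_\nu|^{-1/2}$. Also, $H(I)$ is the squared modulus of the $I$th minor of the basis $z^l/\sqrt\Pi$, $0\le l<N$, of $V$. So the unit Plücker vector $\Omega$ of $V$ satisfies
$$|\Omega_I|^2=\omega_a(s)/Z(a).\tag{1.7}$$
In other words, $\{j:s_j=1\}$ is the determinantal process with kernel $P$; see [8].

Put $p_{\mu\nu}=Y_{\mu\nu}^2$. Then $\mathbb E[s_\mu s_\nu]=\delta_{\mu\nu}-p_{\mu\nu}$ and $\sum_\mu p_{\mu\nu}=1$. By (1.6),
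$$f_\nu(z)^2=\frac1{z-a_\nu}-\sum_\mu\frac{p_{\mu\nu}}{z-a_\mu},\qquad\text{so}\qquad\Phi=\frac1{8\pi}\sum_\nu\int|f_\nu|^2k(|z_\nu|)\,d^2z.\tag{1.8}$$
Comparing constant terms at $a_\nu$ gives $2\beta_\nu(f_\nu)=-\sum_{\mu\ne\nu}p_{\mu\nu}/(a_\nu-a_\mu)=4\,\partial_{a_\nu}\log Z$. That is,
$$d\log Z=\operatorname{Re}\sum_\nu\beta_\nu(f_\nu)\,da_\nu.\tag{1.9}$$

Let $c(f)=\lim_{z\to\infty}zf(z)$, on the sheet where $\sqrt\Pi\sim z^N$. Define $\gamma=\gamma(a)\ge0$ by
$$\gamma^2=\mathbb E\Big|\sum_js_ja_j\Big|^2=\sum_{\mu<\nu}p_{\mu\nu}|a_\mu-a_\nu|^2.$$
Let $a^z$ denote the configuration with points $1/(z-a_j)$.

**Lemma 3.** *We have $\sum_\nu|c(f_\nu)|^2=2\gamma(a)$ and $\sum_\nu|f_\nu(z)|^2=2\gamma(a^z)$. If $a$ lies in a disk of radius $R$, then $\gamma\le2R$.*

*Proof.* Take either $\psi(f)=c(f)$ and $g_j=a_j$, or $\psi(f)=f(z)$ and $g_j=1/(z-a_j)$. Let $A=\operatorname{diag}(g_j)$. By (1.6),
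$$\sum_jg_j\alpha_j(f)\alpha_j(\tilde f)=\psi(f)\psi(\tilde f).$$
Hence $(1-P)AP$ has rank one and norm $\|\psi\|^2$. Since $A$ is normal, $PA(1-P)$ has the same Hilbert–Schmidt norm. Therefore
$$2\|\psi\|^4=\|AP-PA\|_{HS}^2=\tfrac12\sum_{\mu<\nu}p_{\mu\nu}|g_\mu-g_\nu|^2.$$
Also $\sum_\nu|\psi(f_\nu)|^2=4\|\psi\|^2$. The configurations $a$ and $a^z$ give the same law of $s$, because $\sum_{\nu\ne\mu}s_\mu s_\nu=-1$. This proves both identities.

For the last assertion, center the disk at $0$. Then $|c(f)|^2=|\sum a_j\alpha_j(f)^2|\le R|\alpha(f)|^2$, and $\gamma=2\|c\|^2$. ∎

**Lemma 4.** $\gamma\le W$.

*Proof.* We show that $|\dot\gamma|\le|\dot a_\nu|$ when a single point $a_\nu$ moves.

Let $q_0,\dots,q_N$ be the monic orthogonal polynomials for the norm $\|q\|^2=\sum|q(a_j)|^2/|\Pi'(a_j)|$. Put
$$f=\frac{q_{N-1}}{\|q_{N-1}\|^2\sqrt\Pi},\qquad g=\frac{q_N}{\sqrt\Pi}.$$
The vector $\alpha(f)$ represents the functional $c$ on $V$. We have $\alpha(g)\in V^\perp=\bar V$, and the residue theorem gives $\sum\alpha_j(g)\alpha_j(h)=c(h)$ for $h\in V$. Hence $\overline{\alpha(g)}=\alpha(f)$ and $\gamma=2|\alpha(g)|^2$.

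The rational function $\dot gf$ is $O(z^{-2})$, so its residues sum to zero. This reads
$$\sum_j\dot\alpha_j(g)\alpha_j(f)=\tfrac12\dot a_\nu J,$$
where
$$J=\alpha_\nu(f)\beta_\nu(g)-\alpha_\nu(g)\beta_\nu(f)=\frac{(q_{N-1}q_N'-q_Nq_{N-1}')(a_\nu)}{\|q_{N-1}\|^2\,\Pi'(a_\nu)}.$$
Thus $\dot\gamma=2\operatorname{Re}(\dot a_\nu J)$.

Let $H_l=\sum_{|I|=l}H(I)=\prod_{j<l}\|q_j\|^2$. We use a formula of Heine type (compare [1]):
$$H_{N-1}\,(q_{N-1}q_N'-q_Nq_{N-1}')(z)=\sum_{|I|=N-1}H(I)\prod_{j\in I}(z-a_j)^2.$$
To verify it, write $\Delta(a_I)\prod_I(z-a_j)^2$ as the confluent determinant of $q_0,\dots,q_N$ at the nodes $a_I,z,z$. Write $\overline{\Delta(a_I)}$ as the determinant of $\bar q_0,\dots,\bar q_{N-2}$, and sum using Cauchy–Binet and orthogonality. The triangle inequality now gives
$$|J|\le H_N^{-1}\sum_{|I|=N-1,\ \nu\notin I}H(I\cup\{\nu\})=\mathbb P(s_\nu=1)=\tfrac12.$$

When two points merge, their charges become opposite with probability tending to one, and they drop out of the weights of the other points. So $\gamma$ tends to its value for the remaining points, which is $0$ if none remain. Merge the pairs of an optimal matching one after another, along nearly straight paths that avoid the other points. This gives $\gamma\le W$. ∎

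In the next two proofs we often fix $\nu$, put the origin at $a_\nu$, and write $f=f_\nu$, $w_j=a_j-a_\nu$, $p_j=p_{j\nu}$ and $h=zf$. Then (1.8) becomes
$$h^2=c_\nu^2+\rho(z),\qquad c_\nu^2=c(f_\nu)^2=-\sum_jp_jw_j,\qquad\rho(z)=-\sum_j\frac{p_jw_j^2}{z-w_j}.\tag{1.10}$$
Put $S=\sum_{\mu,\nu}p_{\mu\nu}|a_\mu-a_\nu|$.

**Lemma 5.** *We have $\min(W,1)\lesssim\Phi$. If $\Phi$ is below a suitable absolute constant, then $\gamma<\frac12$ and*
$$S+\gamma+\gamma\log(1/\gamma)\lesssim\Phi.$$

*Proof.* By (1.8), the mean of $zf^2$ over the circle $|z|=r$ is $\sum_{|w_j|>r}p_j$. Integrating over $0<r<1$ gives
$$\int_{|z|<1}|f|^2\ge2\pi\sum_jp_j\min(|w_j|,1).$$
Since $k$ is bounded below on $(0,1]$,
$$S_1:=\sum_{\mu,\nu}p_{\mu\nu}\min(|a_\mu-a_\nu|,1)\lesssim\Phi.$$

For a set $I$ of odd size,
$$\sum_{\mu\in I,\ \nu\notin I}p_{\mu\nu}=\mathbb E\Big(\sum_{j\in I}s_j\Big)^2\ge1.$$
Edmonds' theorem [6] says that nonnegative edge weights with sum $1$ at each vertex, and sum at least $1$ across each odd cut, are a convex combination of perfect matchings. So some matching has $\sum\min(\ell_i,1)\le S_1/2$, and the first assertion follows.

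For small $\Phi$, Lemma 4 now gives $\gamma\le W\lesssim\Phi$, and then $S\le S_1+2\gamma^2\lesssim\Phi$.

By (1.10), the mean of $h^2$ over $|z|=r$ has modulus at least $|c_\nu|^2-r^{-1}\sum p_j|w_j|^2$. By Lemma 3 the sum of these lower bounds over $\nu$ is $2\gamma-2\gamma^2/r$, which is at least $\gamma$ for $r\ge2\gamma$. Integrating against $dr/r$ from $2\gamma$ to $1$ gives $\gamma\log(1/2\gamma)\lesssim\Phi$. ∎

We come to the main estimate.

**Lemma 6.** $4\Phi-C\Phi^2\le\kappa\le4\Phi$.

*Proof.* Write $K_0,K_1$ for $K_0(|z|),K_1(|z|)$, and take the trial spinor $u=|z|K_1f$. It is admissible, $\operatorname{Re}\alpha(u)=e_\nu$, and
$$u=-2h\,\partial K_0,\qquad2\bar\partial u=-K_0h.$$
So $Q(u)=\frac1{2\pi}\int k(|z|)|f|^2$, and summing over $\nu$ gives $\kappa\le4\Phi$.

For the lower bound we may assume that $\Phi$ is as small as Lemma 5 requires. Put $v=u-u_\nu$. By Lemma 1, $Q(u)-\kappa_\nu=Q(v)$, and
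$$Q(v)=Q(u,v)=-\frac1\pi\operatorname{Re}\int\bar h\,\bar\partial(K_0v)\,d^2z.\tag{1.11}$$

The idea is to replace $\bar h$ by a multiple of the holomorphic spinor $h$. Choose $\theta$ with $|\theta|=1$ and $\theta^2c_\nu^2\ge0$. The identity $2(\operatorname{Im}\xi)^2=|\xi^2|-\operatorname{Re}\xi^2$ and (1.10) give
$$|\bar h-\theta^2h|=2|\operatorname{Im}(\theta h)|\le2|\rho|^{1/2}.$$
Stokes' theorem gives
$$\int h\,\bar\partial(K_0v)\,d^2z=-\pi\sum_{j\ne\nu}iY_{j\nu}w_jK_0(|w_j|)\alpha_j(v).$$
The origin contributes nothing, since $hK_0v$ has only a logarithmic singularity there. By (1.11) and Lemma 2,
$$Q(v)\lesssim\Big(\sum_{j\ne\nu}p_j|w_j|^2K_0(|w_j|)^2\Big)^{1/2}Q(v)^{1/2}+\int|\rho|^{1/2}\big(K_0|\bar\partial v|+K_1|v|\big).\tag{1.12}$$

Define
$$b_\nu(r)^2=\sum_jp_j|w_j|\min(|w_j|,r),\qquad0<r\le\infty,$$
and let $\sum_r$ denote summation over $r=1,\frac12,\frac14,\dots$. We have $K_0(|w|)\lesssim1+\sum_r\mathbf 1_{|w|\le r}$. By Minkowski's inequality, the first factor in (1.12) is therefore $\lesssim b_\nu(\infty)+\sum_rb_\nu(r)$.

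The integrals of $K_0^2/|z-w|$ over $\mathbf C$ and of $K_1^2/|z-w|$ over $|z|>1$ are bounded uniformly in $w$. By Cauchy–Schwarz, the term $K_0|\bar\partial v|$ and the part $|z|>1$ of the term $K_1|v|$ thus contribute $\lesssim b_\nu(\infty)Q(v)^{1/2}$.

On the annulus $r/2<|z|\le r$ we have
$$K_1\lesssim1/r,\qquad\int|\rho|\lesssim r\,b_\nu(r)^2,\qquad\int|v|^2\lesssim r\,Q(v),$$
the last by Lemma 2. So this annulus contributes $\lesssim b_\nu(r)Q(v)^{1/2}$. Altogether,
$$Q(v)^{1/2}\lesssim b_\nu(\infty)+\sum_rb_\nu(r).$$

Now $\sum_\nu b_\nu(r)^2\le\min(2\gamma^2,rS)$. Minkowski's inequality in $\nu$ gives
$$(4\Phi-\kappa)^{1/2}\lesssim\gamma+\sum_r\min(\gamma,\sqrt{rS})\lesssim\gamma+\gamma\log^+\frac S{\gamma^2}\le\gamma+S+\gamma\log\frac1\gamma.$$
By Lemma 5 this is $\lesssim\Phi$. ∎

It remains to compare $\Lambda_-$ with $\Lambda_+$. Theorem 2 is suggested by the Coulomb gas picture behind bosonization [19], [15], but the proof will not use that correspondence. We begin with a finite version.

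Let $a$ and $b$ be disjoint configurations of even sizes, with index sets $A$ and $B$, where $|A|=2N$. Let $P$, $Y$ and $\Omega$ now refer to $a\cup b$. Put
$$\mathcal R(a,b)=\frac{Z(a\cup b)}{Z(a)Z(b)},\qquad\mathcal P(a,b)=|\operatorname{Pf}Y_{AA}|.$$

**Lemma 7.** $\dfrac2{1+\mathcal P^2}\le\mathcal R\le\dfrac1{\mathcal P}$. *In particular $\mathcal R\ge1$.*

*Proof.* If $s$ on $A$ and $s'$ on $B$ are separately neutral, then
$$\omega_{a\cup b}(s,s')=\omega_a(s)\omega_b(s')e^{G(s,s')}$$
with $G$ bilinear. Pairing $s$ with $-s$ shows that $\mathbb P(\sum_As_j=0)\ge1/\mathcal R$. On this event $(-1)^N\prod_As_j=1$. On the other hand, the determinantal structure gives
$$(-1)^N\,\mathbb E\prod_As_j=(-1)^N\det(2P_{AA}-1)=\mathcal P^2.$$
So $1/\mathcal R\le(1+\mathcal P^2)/2\le1$.

For the upper bound, let $I$ run over the $N$ element subsets of $A$, and put $I'=A\setminus I$. Each perfect matching of $A$ joins $I$ to $I'$ for exactly $2^N$ choices of $I$. Hence $2^N\operatorname{Pf}Y_{AA}=\sum_I\pm\det Y_{II'}$, and so $\mathcal P\le\sum_I|\det P_{II'}|$.

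The minor $\det P_{II'}$ is the inner product of the contractions of $\Omega$ by the coordinate vectors in $I$ and in $I'$. Computing this inner product in coordinates gives
$$\det P_{II'}=\sum_{U\subset B,\ |U|=|B|/2}\pm\,\Omega_{I\cup U}\overline{\Omega_{I'\cup U}}.$$
The sets $I\cup U$ and $I'\cup U$ correspond to $(s,s')$ and $(-s,s')$. By (1.7) the factors $e^{\pm G/2}$ cancel, and each term has modulus $\omega_a(s)\omega_b(s')/Z(a\cup b)$. Summing gives $\mathcal P\le1/\mathcal R$. ∎

Next we choose $b$ to be a fine dust of close pairs, which acts on spinors as a mass. The mechanism resembles the appearance of a potential in perforated domains [4].

Choose the origin so that the $a_j$ are nonzero and lie on $n$ distinct lines through $0$. Fix $0<t_0<1$. For small $\eta>0$, let $U_\eta$ be the set of points of the disk $|z|<1/\eta$ at distance more than $\eta$ from these lines. For $\epsilon\ll\eta$, let $b$ consist of the pairs
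$$x\pm\ell/2,\qquad x\in\epsilon\mathbf Z^2\cap U_\eta,\qquad\ell=\epsilon^2/\pi.$$

**Lemma 8.** *Let $\epsilon\to0$ and then $\eta\to0$. For $t_0\le t\le1$ we have $\mathcal P(ta,b)\to e^{-\Lambda(ta)}$, and*
$$\frac{Z(a\cup b)}{Z(t_0a\cup b)}\to\frac{\tau_-(a)^2}{\tau_-(t_0a)^2}.$$

*Proof.* In this proof constants may depend on $a$ and $t_0$. Fix $\nu\in A$, and let $f$ be the spinor $f_\nu$ of the configuration $ta\cup b$. By (1.3) and (1.9), it is enough to show that $\alpha_j(f)$, $j\in A$, and $\beta_\nu(f)$ converge to the coefficients of the spinor $F_\nu$ of $ta$, boundedly in $t$ in each of the two limits.

*The limit $\epsilon\to0$.* Cut the plane along the segments $[x-\ell/2,x+\ell/2]$. Then $f$ becomes a spinor for $ta$ with jumps across them. By (1.8),
$$\int_D|f|^2\le4\pi r\quad\text{for every disk }D\text{ of radius }r.\tag{1.13}$$
The same formula shows that, for fixed $\eta$, the coefficient $\beta_\nu(f)$ is bounded and $f=O(1/z)$ at infinity, uniformly in $\epsilon$ and $t$.

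Put $\zeta=z-x$. In the disk $|\zeta|<\epsilon/2$ we have $f=g\,(\zeta^2-\ell^2/4)^{-1/2}$ with $g$ holomorphic. Let $M_x$ be the mean of $|f|$ over this disk. Then $|g|\lesssim\epsilon M_x$ for $|\zeta|\le\epsilon/4$. By Cauchy's estimates, $|g'(x)|\lesssim M_x$, and on the segment
$$g=g(x)+g'(x)\zeta+O(\epsilon^3M_x).$$
The coefficients $\alpha(f)$ at the two endpoints are imaginary. This means $\operatorname{Re}g(x+\ell/2)=0=\operatorname{Im}g(x-\ell/2)$, and hence
$$g(x)=-\tfrac\ell2\,\overline{g'(x)}+O(\epsilon^3M_x).$$

Let $\langle f\rangle_x$ be the mean of $f$ over $|\zeta|<\epsilon/4$. The function $(\zeta^2-\ell^2/4)^{-1/2}-\zeta^{-1}$ has $L^1$ norm $O(\ell)$, by scaling. So $\langle f\rangle_x=g'(x)+O(\epsilon M_x)$.

The distribution $\bar\partial(\zeta^2-\ell^2/4)^{-1/2}$ is $\pi$ times the arcsine probability measure on the segment. Therefore $2\bar\partial f$ is, on this segment, a measure of total variation $O(\epsilon^2M_x)$ and total mass
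$$-\epsilon^2\,\overline{\langle f\rangle_x}+O(\epsilon^3M_x).\tag{1.14}$$

By (1.13), $\sum_x\epsilon^2M_x$ is bounded as $\epsilon\to0$. So the measures $\bar\partial f$ are bounded, and the family $f$ is precompact in $L^1_{\rm loc}$. Testing against smooth spinors and using (1.14), we see that each limit $f^\eta$ satisfies
$$2\bar\partial f^\eta+\mathbf 1_{U_\eta}\overline{f^\eta}=0,\qquad\operatorname{Re}\alpha(f^\eta)=e_\nu,\qquad f^\eta=O(1/z).$$
The local coefficients converge, because $(z-ta_j)^{1/2}f$ is holomorphic in a fixed disk about $ta_j$.

Apply (1.4) to the square of the difference $v$ of two such solutions. This gives $\int_{U_\eta}|v|^2+\pi|\alpha(v)|^2=0$. Then $v^2$ is entire and decays, so $v=0$. The limit is therefore unique. Applied to $(f^\eta)^2$, the same identity gives $\int_{U_\eta}|f^\eta|^2\le\pi$.

*The limit $\eta\to0$.* Choose $r_0$ so that, for all $j$ and $t$, the disk of radius $3r_0$ about $ta_j$ meets only one of the $n$ lines. In the coordinate $z$ centered at $ta_j$, the function $\phi=z^{1/2}f^\eta$ satisfies
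$$2\bar\partial\phi=-\mathbf 1_{U_\eta}\frac z{|z|}\bar\phi.$$
By (1.13) and interior elliptic estimates, $\phi$ is bounded in $W^{1,4}\subset C^{1/2}$ on $|z|\le r_0$, uniformly in $\eta$ and $t$. The same holds for $f^\eta$ locally away from $ta$.

Every subsequential limit solves the Dirac equation, has $\operatorname{Re}\alpha=e_\nu$, and is square integrable by Fatou's lemma. It is therefore $F_\nu$, and the coefficients $\alpha_j$ converge.

At $ta_\nu$ we have $\phi(0)=1$. For small $\eta$, the part of $U_\eta$ in $|z|<r_0$ is symmetric under $z\mapsto-z$. Stokes' theorem then gives
$$\beta_\nu(f^\eta)=\frac1{2\pi i}\oint_{|z|=r_0}\phi\,\frac{dz}{z^2}+\frac1{2\pi}\int_{|z|<r_0}\mathbf 1_{U_\eta}\frac{\bar\phi-1}{z|z|}\,d^2z,$$
where the subtracted term integrates to zero over every annulus by the symmetry. The same formula holds for $F_\nu$ with $\mathbf 1_{U_\eta}$ replaced by $1$. Since $\phi-1=O(|z|^{1/2})$ uniformly, dominated convergence finishes the proof. ∎

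*Proof of Theorem 2.* Lemma 7, applied at $t=1$ and $t=t_0$, gives
$$\frac{2\,\mathcal P(t_0a,b)}{1+\mathcal P(a,b)^2}\le\frac{\mathcal R(a,b)}{\mathcal R(t_0a,b)}\le\frac1{\mathcal P(a,b)}.$$
Pass to the limit using Lemma 8 and (1.1):
$$\frac{2e^{-\Lambda(t_0a)}}{1+e^{-2\Lambda(a)}}\le e^{2\Lambda_-(a)-2\Lambda_-(t_0a)}\le e^{\Lambda(a)}.$$
By (1.5) and Lemma 6, $\tanh\Lambda(t_0a)\le2\Phi(t_0a)$, which tends to $0$ with $t_0$. Also $0\le\Lambda_-\le\Lambda$. Letting $t_0\to0$ we get
$$\frac2{1+e^{-2\Lambda}}\le e^{2\Lambda_-}\le e^\Lambda,$$
which is the assertion. ∎

*Proof of Theorem 1.* Theorem 2 can be rewritten as
$$0\le\Lambda_+-\Lambda_-\le\log\cosh\Lambda\le\Lambda^2/2.$$
For $\Phi\le\frac14$, (1.5) and Lemma 6 give
$$2\Phi-C\Phi^2\le\Lambda\le\operatorname{artanh}2\Phi.$$
Together these prove $|\Lambda_\pm-\Phi|\le C\Phi^2$.

In particular, there is an absolute $\Phi_0>0$ such that $\Lambda_\pm\ge\Phi/2$ whenever $\Phi\le\Phi_0$. If $\Phi(a)>\Phi_0$, choose $m<1$ with $\Phi(ma)=\Phi_0$. Then $\Lambda_\pm(a)\ge\Lambda_\pm(ma)\ge\Phi_0/2$. ∎

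*Proof of Theorem 3.* The lower bound follows from Theorem 1 and Lemma 5. By (1.5) we have $\min(\Lambda_\pm,1)\lesssim\kappa$, so it is enough to bound $\kappa$ by trial spinors.

Fix a matching with pairs $\{x_i,y_i\}$, and tile the plane by unit squares. For a square $B$, let $B^+$ be its $1$-neighborhood. Let $\chi$ be a real cutoff with bounded gradient, equal to $1$ on $B$ and supported in $B^+$. Let $a^B$ be the union of the pairs that have a point in $B^+$.

The covers for $a$ and $a^B$ agree over the convex set $B^+$. So for $a_\nu\in B$, the product of $\chi$ and the spinor $f_\nu$ of $a^B$ is a trial spinor for $\kappa_\nu$. Lemma 3, together with Lemma 4 applied to $(a^B)^z$, gives
$$\sum_{a_\nu\in B}\kappa_\nu\lesssim\sum_{\{x_i,y_i\}\subset a^B}\int_{B^+}\frac{\ell_i\,d^2z}{|z-x_i||z-y_i|}\lesssim\sum_{\{x_i,y_i\}\subset a^B}\ell_i\log(2+1/\ell_i).$$
Each pair occurs for boundedly many squares. Hence $\kappa\lesssim L$.

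For the other bound we may assume that $R\le\frac12$ and that the disk is centered at $0$. A single cutoff gives $\kappa\lesssim\int_{|z|<2}\gamma(a^z)\,d^2z$. By Lemma 3,
$$\gamma(a^z)\le\frac2{\operatorname{dist}(z,a)},\qquad\text{and}\qquad\gamma(a^z)\le\frac{4R}{|z|^2}\quad\text{for }|z|\ge2R.$$
Splitting the disk $|z|<2R$ according to whether $\operatorname{dist}(z,a)<R/\sqrt n$, we find that it contributes $O(R\sqrt n)$. The rest contributes $O(R\log(1/R))$. ∎

We close with examples. A square grid of $n$ points and side $R$ has $W\ge R\sqrt n/2$. By Theorem 3, the Luther–Peschel formula holds for such grids exactly when $R\sqrt n\to0$. When $\log(1/R)\le\sqrt n$, the grid also attains the lower bound of that theorem up to a constant. In the other direction, the formula holds for pairs placed arbitrarily far from one another, as long as $L\to0$.

For two points at distance $r$, the identity $(xK_0K_1)'=-k(x)/x$ and (1.2) give
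$$\Phi=\tfrac r2\big(\log(8/r)-\gamma_E\big)+o(r),$$
where $\gamma_E$ is Euler's constant. This agrees with the first correction found in [18], and shows that the upper bound $L$ is attained too.

Finally, fix any configuration $a$. By (1.8) and Lemma 3, $\Phi(ma)=\frac12\gamma(a)\,m\log(1/m)+O(m)$ as $m\to0$. In the setting of [9], Theorem 1 therefore gives
$$\tau_\mp(ma)=\tau_c(ma)\Big(1\pm\Phi(ma)+O\big(m^2\log^2m\big)\Big).$$
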